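\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Pk}{Pk}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\title{Peak statistics and the boundary of the peak algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the boundary problem for coherent random permutations whose probabilities depend only on the peak set. The extreme laws are shelf shuffles indexed by the closed subsets of $[0,1]$ containing $0$ and $1$, and they exhaust the Martin boundary. This classifies the nonnegative characters of Stembridge's peak algebra, as theorems of Thoma, Nazarov, and Gnedin and Olshanski do for symmetric functions, Schur $Q$-functions, and quasisymmetric functions. The classification follows from a finite estimate that holds for every peak set: in a uniformly random $N$-permutation with that peak set, the relative order of the $k$ smallest letters is within total variation distance $4k^2/N$ of an explicit shelf shuffle. We also prove that the peak number is a sufficient statistic exactly for mixtures of the shelf shuffles of Diaconis, Fulman, and Holmes and the uniform law, and we obtain the corresponding theorem for the peak number and descent number together.
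\end{abstract}

\noindent\textbf{\small Keywords:} {\small permutations, peaks, peak algebra, Martin boundary, de Finetti theorems, shelf shuffles, quasisymmetric functions}

\tableofcontents

\section{Introduction}

Write $\Sn_n$ for the set of permutations of $[n]=\{1,2,\dots,n\}$, viewed as words $\pi=\pi_1\pi_2\cdots\pi_n$. A position $i$ is a \textit{descent} of $\pi$ if $\pi_i>\pi_{i+1}$, and a \textit{peak} if $1<i<n$ and $\pi_{i-1}<\pi_i>\pi_{i+1}$. The sets of descents and peaks are denoted $\Des(\pi)$ and $\Pk(\pi)$, and their sizes $\des(\pi)$ and $\pk(\pi)$. For $k\leq n$, let $\pi|_k$ be the subword of $\pi$ formed by the letters $1,\dots,k$. For example, $\pi=47831625$ has $\Des(\pi)=\{3,4,6\}$, $\Pk(\pi)=\{3,6\}$, and $\pi|_4=4312$.

A \textit{coherent law} is a function $P$ on $\bigcup_{n\geq1}\Sn_n$ that is a probability distribution on each $\Sn_n$ and satisfies
\[
P(\sigma)=\sum_{\pi\in\Sn_n,\ \pi|_k=\sigma}P(\pi)\qquad(\sigma\in\Sn_k,\ k\leq n).
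\]
It describes a random permutation that grows by the insertion of $1,2,3,\dots$ in turn. Given a statistic $\st$, we call $P$ \textit{$\st$-central} if $P(\pi)$ depends only on $\st(\pi)$ and the length of $\pi$. The \textit{boundary problem} for $\st$ asks for the extreme points of the convex set of $\st$-central coherent laws. The closest known results are the following.

\begin{itemize}
\item For the descent set, Gnedin and Olshanski \cite{GO1}, building on work of Jacka and Warren \cite{JW}, showed that the extreme laws are indexed by pairs of disjoint open subsets of $(0,1)$. They conjectured that every limit of uniform distributions on descent classes is extreme. Tarrago \cite{Tarrago} proved this conjecture.

\item For the descent number, Gnedin and Olshanski \cite{GO2} showed that the extreme laws are the inverse riffle shuffles with $m$ piles, their reversals, and the uniform law.

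\item For peaks, examples are known. Stembridge's enriched $P$-partitions \cite{Stembridge} give $\Pk$-central laws. The shelf shuffles analyzed by Diaconis, Fulman, and Holmes \cite{DFH} are $\pk$-central, up to a choice of convention; see also Fulman and Petersen \cite{FP}.
\end{itemize}

The problem also has an algebraic form, in which one seeks the homomorphisms from an algebra to $\mathbb{R}$ that are nonnegative on a distinguished basis. Thoma \cite{Thoma} found them for the Schur functions, Nazarov \cite{Nazarov} for the Schur $Q$-functions, and Gnedin and Olshanski \cite{GO1} for the fundamental quasisymmetric functions. The fourth algebra in this family is Stembridge's peak algebra, the quasisymmetric counterpart of the algebra of Schur $Q$-functions. To our knowledge, this case has not been settled before.

In this paper, we solve the boundary problem for $\Pk$, $(\pk,\des)$, and $\pk$. To a closed set $C\subseteq[0,1]$ containing $0$ and $1$ we attach a law $Q^C$. It drops each letter at a random point of $[0,1]$ and treats the components of $[0,1]\setminus C$ as the shelves of a shuffling machine. We prove that if $\pi$ is uniform among the $N$-permutations with peak set $\Lambda$, then
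\[
\dTV\big(\text{law of }\pi|_k,\ Q^{C}\text{ on }\Sn_k\big)\leq\frac{7k(k-1)}{2N},\qquad C=\{0,1\}\cup\{\,j/N\mid j\in\Lambda\,\},
\]
where $\dTV$ is total variation distance. It follows that the $Q^C$ are precisely the extreme $\Pk$-central laws, that they are precisely the limits of uniform distributions on peak classes, and that they give all the nonnegative characters of the peak algebra. For the two numerical statistics the boundary is much smaller. Apart from the uniform law, it consists of shuffles with $m$ equal shelves, biased in the case of $(\pk,\des)$ and unbiased in the case of $\pk$.

The proof for the peak set is elementary and does not use \cite{GO1}, \cite{JW}, or \cite{Tarrago}. An injection locates each small letter up to an error of one position, and a restricted form of valley hopping \cite{FS,Branden} determines the order of small letters that share a valley. Passing from a finite estimate to an infinite representation is the method of Diaconis and Freedman \cite{DF}, and the encoding of ordered set partitions by subsets of $[0,1]$ is due to Gnedin \cite{Gnedin}. For $(\pk,\des)$ we combine the theorem of \cite{GO1} with an identity of Zhuang \cite{Zhuang} for noncommutative symmetric functions.

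Section 2 defines the shelf laws, proves their basic properties, and states the earlier results that we need. Section 3 studies the small letters of a permutation with a prescribed peak set. Section 4 contains the main results. A table of the boundaries is given in the appendix.

\section{Coherent laws and shelves}

\subsection{Shelf laws}

Let $\cC$ be the set of closed subsets of $[0,1]$ containing $0$ and $1$. With the Hausdorff metric, $\cC$ is compact and the finite sets are dense in it. The \textit{shelves} of $C\in\cC$ are the connected components of $[0,1]\setminus C$.

Fix $C\in\cC$ and $\theta\in[0,1]$. Give each positive integer $i$ a uniform point $U_i\in[0,1]$ and a coin showing ``left'' with probability $\theta$, all independently. For $i<j$, decide the order of these two letters as follows.
\begin{enumerate}
\item If $U_i$ and $U_j$ lie in the same shelf, then $j$ precedes $i$ exactly when the coin of $j$ shows ``left''.
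\item Otherwise, $j$ precedes $i$ exactly when $U_j<U_i$.
\end{enumerate}
Listing $[n]$ in this order for each $n$ defines a coherent law $Q^{C,\theta}$, which we call a \textit{shelf law}. We abbreviate $Q^C\coloneqq Q^{C,1/2}$. The set $C=[0,1]$ has no shelves and gives the \textit{uniform law}.

Let $\Gamma^C_k$ be the ordered set partition of $[k]$ in which two letters share a block when their points share a shelf, with the blocks listed from left to right. Call a word with distinct letters a \textit{valley word} if it has no peak, that is, if it decreases and then increases. A valley word is built from its smallest letter by adding each further letter, in increasing order, at the left or right end. Hence there are $2^{r-1}$ valley words on a given set of $r\geq1$ letters. So $Q^C$ is obtained on $\Sn_k$ by sampling $\Gamma_k^C$, writing each block independently as a uniformly random valley word, and concatenating.

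For $\sigma\in\Sn_k$ and $\tau\in\Sn_l$, let $\Sh(\sigma,\tau)\subseteq\Sn_{k+l}$ be the set of shuffles of $\sigma$ with the word $(\tau_1+k)\cdots(\tau_l+k)$. A coherent law $P$ is \textit{multiplicative} if
\begin{equation}
P(\sigma)P(\tau)=\sum_{\pi\in\Sh(\sigma,\tau)}P(\pi)\label{e-mult}
\end{equation}
for all $\sigma$ and $\tau$.

\begin{lem}\label{l-shelf}\leavevmode
\begin{enumerate}
\item[\normalfont{(a)}] Every shelf law is multiplicative.
\item[\normalfont{(b)}] For each permutation $\sigma$, the function $C\mapsto Q^C(\sigma)$ is continuous on $\cC$.
\item[\normalfont{(c)}] Every $Q^C$ is $\Pk$-central.
\item[\normalfont{(d)}] The law $Q^C$ determines $C$.
\end{enumerate}
\end{lem}

\begin{proof}
The order of the letters $1,\dots,k$ and the order of the letters $k+1,\dots,k+l$ are computed by the same rule from independent data. This gives (a).

For (b), let $C_r\to C$. Almost surely the $U_i$ are distinct and none is an endpoint of a shelf of $C$. Suppose then that $U_i<U_j$. If the two points share a shelf of $C$, then $[U_i,U_j]$ is disjoint from $C$, and hence from $C_r$ for large $r$. If they do not, then the open interval $(U_i,U_j)$ meets $C$, and hence meets $C_r$ for large $r$. Thus almost surely $\Gamma_k^{C_r}=\Gamma_k^C$ for all large $r$, and (b) follows.

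By (b), it is enough to prove (c) for finite $C$. If the shelves have lengths $x_1,\dots,x_m$ from left to right, then
\[
Q^C(\pi)=\sum_{\pi=w_1\cdots w_m}\ \prod_{i:\,w_i\text{ nonempty}}2\left(\frac{x_i}{2}\right)^{|w_i|},
\]
where the sum is over factorizations into possibly empty valley words. A factorization with prescribed lengths has this property exactly when every peak of $\pi$ is the first or last position of its factor. This condition depends only on $\Pk(\pi)$.

For (d), let $Y$ be the midpoint of the shelf containing $U_1$ if there is such a shelf, and let $Y=U_1$ otherwise. Given $U_1$, the letters $2,3,\dots$ precede the letter $1$ independently, each with probability $Y$. Therefore $\mathbb{E}[Y^n]$ is the probability under $Q^C$ that a permutation of $[n+1]$ ends in $1$. These moments determine the distribution of $Y$. Its atoms are the midpoints of the shelves, and their masses are the lengths of the shelves. These data determine $C$.
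\end{proof}

\subsection{Quasisymmetric functions and paintboxes}

Let $\QSym$ be the real algebra of quasisymmetric functions. For $\pi\in\Sn_n$, write $F_\pi$ for Gessel's fundamental quasisymmetric function of degree $n$ indexed by $\Des(\pi)$. The distinct $F_\pi$, together with $1$, form a basis of $\QSym$, and $F_\sigma F_\tau=\sum_{\pi\in\Sh(\sigma,\tau)}F_\pi$; see \cite{Gessel}. A $\Des$-central coherent law $P$ thus defines a linear functional $\chi_P$ on $\QSym$ by $\chi_P(1)=1$ and $\chi_P(F_\pi)=P(\pi)$. This functional is an algebra homomorphism exactly when $P$ is multiplicative. Writing $p_n$ for the $n$th power sum, we always have $\chi_P(p_1)=1$.

An \textit{oriented paintbox} is a pair $\omega=(O_\uparrow,O_\downarrow)$ of disjoint open subsets of $(0,1)$. It defines a coherent law $P^\omega$ as follows. List the letters in the order of their points $U_i$. Then sort the letters in each component of $O_\uparrow$ increasingly, and those in each component of $O_\downarrow$ decreasingly. For example, $Q^{C,\theta}$ arises by cutting each shelf into a left part of relative length $\theta$, placed in $O_\downarrow$, and a right part, placed in $O_\uparrow$.

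The next theorem is used only in Subsections 4.3 and 4.4.

\begin{thm}[Gnedin and Olshanski \cite{GO1}]\label{t-GO}
Each $P^\omega$ is $\Des$-central and multiplicative, and every $\Des$-central coherent law is a mixture of the $P^\omega$. If $\alpha_i$ and $\beta_i$ are the lengths of the components of $O_\uparrow$ and $O_\downarrow$, respectively, then
\[
\chi_{P^\omega}(p_n)=\sum_i\alpha_i^n+(-1)^{n-1}\sum_i\beta_i^n\qquad(n\geq2).
\]
\end{thm}

\section{Permutations with a prescribed peak set}

Throughout this section, $\Lambda$ is the peak set of some $N$-permutation, and $\pi$ is uniformly distributed on the \textit{peak class}
\[
\Sn_N(\Lambda)\coloneqq\{\,\pi\in\Sn_N\mid\Pk(\pi)=\Lambda\,\}.
\]
Let $s_i$ be the position of the letter $i$ in $\pi$. The \textit{gaps} of $\Lambda$ are the maximal intervals of $[N]\setminus\Lambda$. The letters of $\pi$ in any one gap form a valley word.

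\subsection{The position of the next letter}

The smallest letters of $\pi$ avoid the peaks, so their positions need not be close to uniform. Nevertheless, their distribution functions are almost exactly uniform at every peak.

\begin{lem}\label{l-inj}
Let $0\leq m<N$, condition on any possible values of $s_1,\dots,s_m$, and put $R=[N]\setminus\{s_1,\dots,s_m\}$. Then for every $j\in\Lambda$,
\[
\mathbb{P}(s_{m+1}<j)\geq\frac{\#\{r\in R\mid r<j\}}{N-m}\qquad\text{and}\qquad\mathbb{P}(s_{m+1}>j)\geq\frac{\#\{r\in R\mid r>j\}}{N-m}.
\]
\end{lem}

\begin{proof}
Let $\cA$ be the set of permutations in $\Sn_N(\Lambda)$ with $1,\dots,m$ in the given positions. For $m<v\leq N$, let $\cA_v\subseteq\cA$ consist of those in which $v$ is among the first $j-1$ letters. We construct an injection $\cA_v\to\cA_{m+1}$.

Let $c$ be the bijection of $[N]$ that sends $v$ to $m+1$, sends $x$ to $x+1$ for $m<x<v$, and fixes everything else. Given $\pi\in\cA_v$, put $S=\{\pi_1,\dots,\pi_{j-1}\}$ and $S'=c(S)$. Define $\pi'$ by writing the letters of $S'$ in the relative order of $\pi_1\cdots\pi_{j-1}$, followed by the letters of $[N]\setminus S'$ in the relative order of $\pi_j\cdots\pi_N$. For example, with $m=0$, $j=3$, and $v=7$, the permutation $47831625$ is sent to $15842736$.

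The sets $S\cap[x]$ and $S'\cap[x]$ have equal size if $x\leq m$ or $x\geq v$. For $m<x<v$ we have
\[
|S'\cap[x]|=|S\cap[x-1]|+1\geq|S\cap[x]|.
\]
So for every $r$, the $r$th smallest element of $S'$ is at most that of $S$, and the reverse inequality holds for the complements. Hence $\pi'_i\leq\pi_i$ for $i<j$ and $\pi'_i\geq\pi_i$ for $i\geq j$. Since $j$ is a peak of $\pi$,
\[
\pi'_{j-1}\leq\pi_{j-1}<\pi_j\leq\pi'_j.
\]
All other comparisons between adjacent letters are unchanged by construction, so $\Pk(\pi')=\Lambda$. Because $S$ and $S'$ have the same intersection with $[m]$, the letters $1,\dots,m$ keep their positions. Also $m+1\in S'$, so $\pi'\in\cA_{m+1}$. Finally, $\pi'$ determines $S=c^{-1}(S')$ and both relative orders, so the map is injective.

Summing over $v$ gives
\[
(N-m)\,|\cA_{m+1}|\geq\sum_{v=m+1}^N|\cA_v|=|\cA|\cdot\#\{r\in R\mid r<j\},
\]
which is the first inequality. The second follows by reading the permutations from right to left.
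\end{proof}

\begin{lem}\label{l-couple}
Let $k\leq N$. The positions $s_1,\dots,s_k$ can be coupled with independent uniform elements $q_1,\dots,q_k$ of $[N]$ so that, outside an event of probability at most $k(k-1)/(2N)$,
\begin{equation}
q_i<j\implies s_i<j\qquad\text{and}\qquad q_i>j\implies s_i>j\label{e-sides}
\end{equation}
for all $i\in[k]$ and $j\in\Lambda$.
\end{lem}

\begin{proof}
Suppose that $(s_1,q_1),\dots,(s_m,q_m)$ have been constructed, and let $R$ be as in Lemma \ref{l-inj}. Let $\nu$ be the conditional distribution of $s_{m+1}$ given $s_1,\dots,s_m$. Couple $s\sim\nu$ with a uniform element $q$ of $R$ by applying both quantile functions to one uniform variable $V\in(0,1)$. If $q<j$, then $V\leq\mathbb{P}(q<j)\leq\mathbb{P}(s<j)$ by Lemma \ref{l-inj}, so $s<j$. If $q>j$, then $V>1-\mathbb{P}(q>j)\geq1-\mathbb{P}(s>j)$, so $s>j$.

Now choose $q_{m+1}$ uniformly in $[N]$, independently of everything constructed so far. If $q_{m+1}\in R$, draw $s_{m+1}$ from the conditional distribution of $s$ given $q=q_{m+1}$. Otherwise draw $s_{m+1}$ from $\nu$. Given the past, $s_{m+1}$ then has distribution $\nu$, so the $s_i$ have the correct joint distribution. Condition (\ref{e-sides}) can fail for $i=m+1$ only if $q_{m+1}\notin R$, which has probability $m/N$. Sum over $0\leq m<k$.
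\end{proof}

\subsection{Rearranging the bottom of a valley}

If none of the letters $1,\dots,k$ occupies a peak of $\pi$, let $\Gamma_k(\pi)$ be the ordered set partition of $[k]$ that groups these letters by gap, from left to right. Otherwise put $\Gamma_k(\pi)=\ast$. For example, $\Gamma_4(47831625)=(\{4\},\{1,3\},\{2\})$.

\begin{lem}\label{l-hop}
Conditionally on $\Gamma_k(\pi)=(B_1,\dots,B_r)$, the word $\pi|_k$ is a concatenation of independent uniformly random valley words on $B_1,\dots,B_r$.
\end{lem}

\begin{proof}
Condition further on the positions of all letters greater than $k$. Since each gap holds a valley word, the letters of a block $B_i$ occupy consecutive positions and form a valley word. Any letter adjacent to this factor lies in the same gap or at a peak, so it is greater than $k$.

Replace the factor by any other valley word on $B_i$. The comparisons with the adjacent letters do not change, and the new factor contains no peak of the permutation. So the peak set is still $\Lambda$. These replacements can be made independently in all blocks, and they produce every permutation compatible with the conditioning. The lemma follows because $\pi$ is uniform.
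\end{proof}

\section{Main results}

\subsection{The peak set}

For a peak set $\Lambda$ of $N$-permutations, define
\[
C(N,\Lambda)\coloneqq\{0,1\}\cup\{\,j/N\mid j\in\Lambda\,\}\in\cC.
\]
For $k\leq N$, let $M_k^{N,\Lambda}$ be the distribution of $\pi|_k$ when $\pi$ is uniform on $\Sn_N(\Lambda)$. Let $Q_k^C$ be the restriction of $Q^C$ to $\Sn_k$.

\begin{thm}\label{t-finite}
For all $1\leq k\leq N$ and every peak set $\Lambda$ of $N$-permutations,
\[
\dTV\big(M_k^{N,\Lambda},\,Q_k^{C(N,\Lambda)}\big)\leq\frac{7k(k-1)}{2N}.
\]
\end{thm}

For example, if the shelves of $C(N,\Lambda)$ have lengths $x_1,x_2,\dots$, then the letter $3$ lies between $1$ and $2$ with probability $(1-\sum_ix_i^3)/3+O(1/N)$, uniformly in $\Lambda$.

\begin{proof}
Put $C=C(N,\Lambda)$ and take the coupling of Lemma \ref{l-couple}. Given the $q_i$, choose $U_i$ independently and uniformly in $((q_i-1)/N,\,q_i/N)$. Then $U_1,\dots,U_k$ are independent and uniform in $[0,1]$, and we use them to define $\Gamma_k^C$.

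Let $E$ be the event that, for some $i\neq i'$, we have $q_i\in\Lambda$ and no element of $\Lambda$ lies strictly between $q_i$ and $q_{i'}$. Given $q_{i'}$, at most three values of $q_i$ have this property. Hence $\mathbb{P}(E)\leq3k(k-1)/N$.

Suppose that $E$ does not occur and that (\ref{e-sides}) holds. Take $i\neq i'$ with $q_i\leq q_{i'}$. There are two possibilities.
\begin{itemize}
\item Some $j\in\Lambda$ satisfies $q_i<j<q_{i'}$. Then $s_i<j<s_{i'}$ and $U_i<j/N<U_{i'}$.
\item No such $j$ exists. Since $E$ does not occur, neither $q_i$ nor $q_{i'}$ is in $\Lambda$, so they lie in the same gap. By (\ref{e-sides}), $s_i$ and $s_{i'}$ lie in that gap too. Moreover, $U_i$ and $U_{i'}$ share a shelf.
\end{itemize}
If some $s_i$ with $i\leq k$ were a peak, then position $s_i-1$ would hold a letter smaller than $i$, and these two letters would fit neither case. So $\Gamma_k(\pi)\neq\ast$, and the two cases show that $\Gamma_k(\pi)=\Gamma_k^C$.

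The distributions of $\Gamma_k(\pi)$ and $\Gamma_k^C$ are therefore within total variation distance $(3+\frac12)k(k-1)/N$. By Lemma \ref{l-hop}, whenever $\Gamma_k(\pi)\neq\ast$, the word $\pi|_k$ is obtained from $\Gamma_k(\pi)$ by the same random rule that produces $Q_k^C$ from $\Gamma_k^C$. Applying a common rule cannot increase total variation distance.
\end{proof}

\begin{thm}\label{t-Pk}
A coherent law $P$ is $\Pk$-central if and only if
\begin{equation}
P=\int_{\cC}Q^C\,d\mu(C)\label{e-mix}
\end{equation}
for a Borel probability measure $\mu$ on $\cC$. The measure $\mu$ is unique. It is the weak limit, as $N\to\infty$, of the distribution of $C(N,\Pk(\pi))$ when $\pi\in\Sn_N$ is drawn from $P$. In particular, $C\mapsto Q^C$ is a homeomorphism from $\cC$ onto the set of extreme $\Pk$-central laws, with the topology of pointwise convergence.
\end{thm}

\begin{proof}
Every mixture (\ref{e-mix}) is $\Pk$-central by Lemma \ref{l-shelf}(c). Conversely, let $P$ be $\Pk$-central and let $\mu_N$ be the distribution of $C(N,\Pk(\pi))$. Given its peak set, $\pi$ is uniform on its peak class. By coherence and Theorem \ref{t-finite},
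\[
\Big|P(\sigma)-\int_{\cC}Q^C(\sigma)\,d\mu_N(C)\Big|\leq\frac{7k(k-1)}{2N}\qquad(\sigma\in\Sn_k,\ k\leq N).
\]
Since $\cC$ is compact, every subsequence of $(\mu_N)$ has a weak limit point $\mu$. By Lemma \ref{l-shelf}(b), each such $\mu$ satisfies (\ref{e-mix}).

Consider the linear span of the continuous functions $C\mapsto Q^C(\sigma)$. It contains the constants, it is closed under multiplication by Lemma \ref{l-shelf}(a), and it separates points by Lemma \ref{l-shelf}(d). By the Stone--Weierstrass theorem it is dense in the continuous functions on $\cC$. Hence (\ref{e-mix}) determines $\mu$, and the whole sequence $(\mu_N)$ converges to $\mu$.

Thus $\mu\mapsto P$ is an affine bijection, and the extreme laws correspond to the point masses. The map $C\mapsto Q^C$ is a continuous injection of a compact space into a Hausdorff space, so it is a homeomorphism onto its image.
\end{proof}

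The \textit{Martin boundary} for the peak set consists of the coherent laws $P$ for which there are $N_r\to\infty$ and peak sets $\Lambda_r$ such that $M_k^{N_r,\Lambda_r}$ converges to $P$ on $\Sn_k$ for every $k$. The following is the analogue for peaks of Tarrago's theorem \cite{Tarrago}.

\begin{cor}\label{c-Martin}
Let $N_r\to\infty$. The distributions $M_k^{N_r,\Lambda_r}$ converge for every $k$ if and only if $C(N_r,\Lambda_r)$ converges to some $C\in\cC$, and the limit is then $Q^C$. Hence the Martin boundary coincides with the set of extreme $\Pk$-central laws.
\end{cor}

\begin{proof}
By Theorem \ref{t-finite}, we may replace $M_k^{N_r,\Lambda_r}$ with $Q_k^{C(N_r,\Lambda_r)}$. The result follows because $C\mapsto Q^C$ is a homeomorphism onto a compact set.
\end{proof}

\subsection{Nonnegative characters of the peak algebra}

Stembridge \cite[Section 3]{Stembridge} associated to each permutation $\pi$ a quasisymmetric function $K_\pi$ that depends only on $\Pk(\pi)$ and the length of $\pi$. He proved that the functions belonging to different lengths or peak sets are linearly independent, and that
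\begin{equation}
K_\sigma K_\tau=\sum_{\pi\in\Sh(\sigma,\tau)}K_\pi.\label{e-K}
\end{equation}
Together with $1$ they span the \textit{peak algebra} $\Pi$. Let $K_1$ be the function belonging to the permutation of length one. By a \textit{nonnegative character} of $\Pi$ we mean a unital algebra homomorphism $\chi:\Pi\to\mathbb{R}$ with $\chi(K_1)=1$ and $\chi(K_\pi)\geq0$ for all $\pi$.

\begin{thm}\label{t-char}
The nonnegative characters of $\Pi$ are precisely the maps $K_\pi\mapsto Q^C(\pi)$ with $C\in\cC$, and these maps are distinct.
\end{thm}

\begin{proof}
These maps are distinct nonnegative characters by Lemma \ref{l-shelf} and (\ref{e-K}). Conversely, let $\chi$ be a nonnegative character and put $P(\pi)=\chi(K_\pi)$. Taking $\tau$ of length one in (\ref{e-K}) shows that $P$ is a coherent law. It is $\Pk$-central and multiplicative. With $\mu$ as in (\ref{e-mix}), we get
\[
\int Q^C(\sigma)^2\,d\mu=\sum_{\pi\in\Sh(\sigma,\sigma)}P(\pi)=P(\sigma)^2=\Big(\int Q^C(\sigma)\,d\mu\Big)^2
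\]
for every $\sigma$. So each of the countably many functions $C\mapsto Q^C(\sigma)$ equals $P(\sigma)$ almost everywhere, and $P=Q^C$ for some $C$.
\end{proof}

\subsection{Peaks and descents}

For $m\geq1$ and $\theta\in[0,1]$, let $S^{m,\theta}$ be the shelf law with $C=\{0,1/m,2/m,\dots,1\}$ and bias $\theta$. The case $\theta=1/2$ is the $m$-shelf shuffle of \cite{DFH}. Let $S^\infty$ be the uniform law. We write $\chi_{m,\theta}$ for the homomorphism on $\QSym$ defined by $S^{m,\theta}$, and we set
\[
a=\frac{1-\theta}{m},\qquad b=\frac{\theta}{m}.
\]
The paintbox of $S^{m,\theta}$ consists of $m$ decreasing intervals of length $b$, each followed by an increasing interval of length $a$. By Theorem \ref{t-GO}, $\chi_{m,\theta}(p_n)=m(a^n-(-b)^n)$, and so
\begin{equation}
\sum_{n=1}^\infty\chi_{m,\theta}(p_n)z^{n-1}=\frac{1}{(1-az)(1+bz)}.\label{e-power}
\end{equation}
In particular, $\chi_{m,\theta}(p_2)=a-b$ and $\chi_{m,\theta}(p_3-p_2^2)=ab$.

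In noncommuting variables $X_1,X_2,\dots$, define
\[
\mathbf{h}(x)\coloneqq\sum_{n\geq0}x^n\sum_{i_1\leq\cdots\leq i_n}X_{i_1}\cdots X_{i_n},\qquad\mathbf{e}(x)\coloneqq\sum_{n\geq0}x^n\sum_{i_1>\cdots>i_n}X_{i_1}\cdots X_{i_n}.
\]
These series satisfy $\mathbf{e}(x)=\mathbf{h}(-x)^{-1}$; see \cite{NCSF}. The assignments of letters to the $2m$ intervals that produce $\pi\in\Sn_n$ correspond to the factorizations of $\pi$ into $2m$ possibly empty words, alternately decreasing and increasing. Therefore
\begin{equation}
S^{m,\theta}(\pi)=[X_{\pi_1}\cdots X_{\pi_n}]\,\big(\mathbf{e}(b)\mathbf{h}(a)\big)^m.\label{e-coeff}
\end{equation}
Zhuang \cite[Lemma 4.1]{Zhuang} computed the expansion of $(1-t\,\mathbf{e}(yx)\mathbf{h}(x))^{-1}$. For $\theta<1$ and $y=\theta/(1-\theta)$, his formula and (\ref{e-coeff}) give
\begin{equation}
\sum_{m=1}^\infty\big(m(1+y)\big)^nS^{m,\theta}(\pi)\,t^m=\frac{t^{j+1}(y+t)^{l-j}(1+yt)^{n-j-l-1}(1+y)^{2j+1}}{(1-t)^{n+1}},\label{e-Z}
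\end{equation}
where $j=\pk(\pi)$ and $l=\des(\pi)$.

Let $I\subseteq\QSym$ be the span of the differences $F_\sigma-F_\tau$ in which $\sigma$ and $\tau$ have the same length, peak number, and descent number. That $I$ is an ideal is the shuffle-compatibility of $(\pk,\des)$, proved by Gessel and Zhuang \cite{GZ}. We need it in the following form.

\begin{lem}\label{l-ideal}
A homogeneous $f\in\QSym$ of positive degree lies in $I$ if and only if $\chi_{m,\theta}(f)=0$ for all $m$ and $\theta$. In particular, each $S^{m,\theta}$ is $(\pk,\des)$-central, and $I$ is an ideal.
\end{lem}

\begin{proof}
By (\ref{e-Z}), $\chi_{m,\theta}$ vanishes on $I$ for $\theta<1$, and by continuity also for $\theta=1$. For the converse, it suffices to show that for fixed $n$, the right-hand sides of (\ref{e-Z}) for distinct pairs $(j,l)$ are linearly independent over $\mathbb{R}$. The lowest term in $t$ is $t^{j+1}y^{l-j}(1+y)^{2j+1}$. In a nontrivial linear relation, take the least $j$ that occurs and extract the coefficient of $t^{j+1}$. This gives a nontrivial relation among distinct powers of $y$, which is impossible. Finally, $I$ is a graded subspace and the $\chi_{m,\theta}$ are homomorphisms, so $I$ is an ideal.
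\end{proof}

\begin{lem}\label{l-poly}
For each permutation $\pi$ there is a real polynomial $\Phi_\pi$ in two variables such that $S^{m,\theta}(\pi)=\Phi_\pi(a-b,ab)$ for all $m$ and $\theta$. Moreover, $S^\infty(\pi)=\Phi_\pi(0,0)$.
\end{lem}

\begin{proof}
Treat $a$ and $b$ as commuting indeterminates. The coefficients of $\log(\mathbf{e}(b)\mathbf{h}(a))$ are polynomials in $a$ and $b$ that vanish when $a+b=0$. Hence
\[
Z(a,b)\coloneqq\frac{\log(\mathbf{e}(b)\mathbf{h}(a))}{a+b}
\]
has polynomial coefficients. Since $\mathbf{e}(-a)\mathbf{h}(-b)=(\mathbf{e}(b)\mathbf{h}(a))^{-1}$, we have $Z(-b,-a)=Z(a,b)$. The coefficients of $\exp Z(a,b)$ are thus symmetric polynomials in $a$ and $-b$, that is, polynomials in $a-b$ and $ab$. When $a+b=1/m$, we have $\exp Z(a,b)=(\mathbf{e}(b)\mathbf{h}(a))^m$, so (\ref{e-coeff}) gives the first claim. For the second, let $m\to\infty$ with $\theta=1/2$ and use Lemma \ref{l-shelf}(b).
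\end{proof}

\begin{thm}\label{t-pkdes}
A coherent law is $(\pk,\des)$-central if and only if it is a mixture of $S^\infty$ and the laws $S^{m,\theta}$ with $m\geq1$ and $0\leq\theta\leq1$. The mixing measure is unique, so these are precisely the extreme $(\pk,\des)$-central laws.
\end{thm}

\begin{proof}
Such mixtures are $(\pk,\des)$-central by Lemma \ref{l-ideal}. Conversely, let $P$ be $(\pk,\des)$-central. It is then $\Des$-central, so $P=\int P^\omega\,d\mu(\omega)$ by Theorem \ref{t-GO}. For $f\in I$ we have $f^2\in I$, and hence
\[
\int\chi_{P^\omega}(f)^2\,d\mu(\omega)=\chi_P(f^2)=0.
\]
As $I$ has a countable spanning set, $\chi_{P^\omega}$ vanishes on $I$ for almost every $\omega$. Fix such an $\omega$, and write
\[
\chi=\chi_{P^\omega},\qquad u=\chi(p_2),\qquad w=\chi(p_3-p_2^2).
\]

Suppose that $g\in\QSym$ is annihilated by every $\chi_{m,\theta}$. Multiplying the homogeneous components of $g$ by suitable powers of $p_1$ gives a homogeneous element of positive degree without changing any of the values $\chi_{m,\theta}(g)$ or $\chi(g)$. That element lies in $I$ by Lemma \ref{l-ideal}, so $\chi(g)=0$. By Lemma \ref{l-poly} and (\ref{e-power}), this applies to
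\[
F_\pi-\Phi_\pi(p_2,p_3-p_2^2)\qquad\text{and}\qquad p_{n+2}-p_2p_{n+1}-(p_3-p_2^2)p_n\quad(n\geq1).
\]
The first family gives
\begin{equation}
P^\omega(\pi)=\Phi_\pi(u,w)\label{e-uw}
\end{equation}
for all $\pi$. The second family and Theorem \ref{t-GO} give
\begin{equation}
\frac{1}{1-uz-wz^2}=\gamma+\sum_i\frac{\alpha_i}{1-\alpha_iz}+\sum_i\frac{\beta_i}{1+\beta_iz},\label{e-poles}
\end{equation}
where $\gamma=1-\sum_i\alpha_i-\sum_i\beta_i$. Both sides of (\ref{e-poles}) are meromorphic on $\mathbb{C}$, so the identity holds everywhere.

If $u=w=0$, then $P^\omega=S^\infty$ by (\ref{e-uw}). Assume otherwise. All poles of the right-hand side of (\ref{e-poles}) are real and simple, so $1-uz-wz^2=(1-az)(1+bz)$ for some real numbers $a>-b$. The left-hand side then equals
\[
\frac{a}{a+b}\cdot\frac{1}{1-az}+\frac{b}{a+b}\cdot\frac{1}{1+bz}.
\]
On the right-hand side, the coefficient of $1/(1-cz)$ at a pole $1/c$ is a positive integer multiple of $|c|$. Hence if $a\neq0$, then $a>0$ and $1/(a+b)$ is a positive integer, and likewise for $b$. At least one of $a$ and $b$ is nonzero. It follows that $a,b\geq0$ and $a+b=1/m$ for some positive integer $m$. Since $u=a-b$ and $w=ab$, equation (\ref{e-uw}) shows that $P^\omega=S^{m,\theta}$ with $\theta=mb$.

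For uniqueness, parametrize these laws by the compact set of pairs $(a,b)$ with $a,b\geq0$ and $a+b\in\{0,1,\frac12,\frac13,\dots\}$, where $(0,0)$ stands for $S^\infty$. The law $P$ determines the integral of every polynomial in $a-b$ and $ab$, because this integral is the value of $\chi_P$ on the same polynomial in $p_2$ and $p_3-p_2^2$. The functions $a-b$ and $ab$ separate the points of the parameter set, so the Stone--Weierstrass theorem shows that $P$ determines the mixing measure.
\end{proof}

\subsection{The peak number}

Our last result is a converse to the theorem of Diaconis, Fulman, and Holmes that shelf shuffles are $\pk$-central.

\begin{thm}\label{t-pk}
A coherent law $P$ is $\pk$-central if and only if
\[
P=c_\infty S^\infty+\sum_{m=1}^\infty c_mS^{m,1/2}
\]
for nonnegative numbers $c_1,c_2,\dots,c_\infty$ with sum $1$. For finite $m$, the coefficients are given by
\[
c_m=\lim_{N\to\infty}\ \sum_{\substack{\pi\in\Sn_N\\\pk(\pi)=m-1}}P(\pi).
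\]
\end{thm}

\begin{proof}
At $y=1$, the right-hand side of (\ref{e-Z}) does not depend on $l$. So each $S^{m,1/2}$ is $\pk$-central, as is $S^\infty$.

Conversely, a $\pk$-central law $P$ is both $\Pk$-central and $(\pk,\des)$-central. Every $Q^C$ is multiplicative and satisfies $\chi_{Q^C}(p_2)=Q^C(12)-Q^C(21)=0$. Hence $\chi_P(p_2^2)=0$ by Theorem \ref{t-Pk}. In the representation of Theorem \ref{t-pkdes}, this says that $(a-b)^2$ has integral zero. The mixing measure is therefore carried by $S^\infty$ and the $S^{m,1/2}$.

It remains to identify the coefficients. By Theorem \ref{t-Pk}, under $S^{m,1/2}$ the set $C(N,\Pk(\pi))$ converges in probability to $\{0,1/m,\dots,1\}$. So $\pk(\pi)\geq m-1$ with probability tending to $1$. The factor $t^{j+1}$ in (\ref{e-Z}) shows that $\pk(\pi)\leq m-1$ with probability $1$. Under $S^\infty$, the set $C(N,\Pk(\pi))$ converges in probability to $[0,1]$, so $\pk(\pi)\to\infty$ in probability. The formula for $c_m$ follows by dominated convergence.
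\end{proof}

We do not claim that the bound in Theorem \ref{t-finite} is optimal, and we have determined the Martin boundary only for the peak set.

\appendix

\section{Table of boundaries}

The table lists the extreme coherent laws for each statistic considered in this paper. The first two rows are due to Gnedin and Olshanski.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
Statistic & Extreme laws & Reference\\
\hline
$\Des$ & $P^\omega$, with $\omega$ an oriented paintbox & \cite{GO1}\\
\hline
$\des$ & $S^{m,0}$, $S^{m,1}$, $S^\infty$ & \cite{GO2}\\
\hline
$\Pk$ & $Q^C$, with $C\in\cC$ & Theorem \ref{t-Pk}, Corollary \ref{c-Martin}\\
\hline
$(\pk,\des)$ & $S^{m,\theta}$ with $0\leq\theta\leq1$, $S^\infty$ & Theorem \ref{t-pkdes}\\
\hline
$\pk$ & $S^{m,1/2}$, $S^\infty$ & Theorem \ref{t-pk}\\
\hline
\end{tabular}
\end{center}

\end{document}
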